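\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title{Wirtinger Flow from $O(n)$ Measurements in Polynomial Time:\\ Step Sizes Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a signal $x\in\CC^n$ from $m$ intensities $y_r=|a_r^*x|^2$ with complex Gaussian sampling vectors. Cand\`es, Li and Soltanolkotabi proved that Wirtinger flow recovers a fixed signal when $m$ is of order $n\log n$, and asked whether order $n$ is enough. We show that it is, if the step sizes are chosen suitably. The power-method initialization, the loss and the update rule are the original ones: no measurement is truncated or resampled, and no noise is added to the iterates. With high probability the guarantee holds for all signals at once. After a polynomial expected number of iterations, the error decays at the geometric rate of the original theorem. The step size is constant, except for a random first step and for sweeps of Chebyshev steps that are taken only when the iteration stalls. In this regime the spectral estimate is nearly orthogonal to the signal, so the analysis has to be global. It rests on a general theorem: from a random start, gradient descent with this step-size rule escapes strict saddle points in polynomial time, whereas constant steps are known to need exponential time on some objectives.
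\end{abstract}

\section{Introduction}

Phase retrieval asks for a vector $x\in\CC^n$, up to a global phase, given the numbers
\begin{equation}\label{eq:data}
y_r=|a_r^*x|^2,\qquad r=1,\dots,m,
\end{equation}
and the sampling vectors $a_r\in\CC^n$. The problem appears whenever a detector records only intensities, as in crystallography and diffraction imaging. A parameter count shows that $m$ must be at least of order $n$. For random sampling vectors, semidefinite programming attains this order \cite{CL}.

Cand\`es, Li and Soltanolkotabi \cite{CLS} proposed a much simpler method called \emph{Wirtinger flow} (WF). It computes a spectral estimate and then runs gradient descent on the least-squares loss. Their main result \cite[Theorem 3.3]{CLS} concerns a fixed signal and $m\ge c_0n\log n$ Gaussian measurements. It says that the spectral estimate lies within $\|x\|/8$ of a solution, and that from there steps of size $\mu\le c_1/n$ reduce the error at the rate $(1-\mu/4)^{\tau/2}$. They left open the case where $m$ is proportional to $n$.

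A linear number of measurements has since been reached by changing the method, for instance by truncating the data and the gradient or by using another loss. For WF with its own initialization there is a real obstacle. Below $n\log n$ measurements the spectral estimate is essentially uncorrelated with the signal, so the iterates must find their way past the saddle points of the loss. Knowing that all of these saddle points are strict does not bound the running time, since gradient descent can take exponentially long to pass strict saddle points \cite{Du}.

This paper shows that a rule for the step sizes removes the obstacle. With this rule, WF recovers every signal from $O(n)$ measurements in polynomial time.

\section{Algorithm: Wirtinger Flow with Chebyshev Sweeps}

The first two subsections recall the algorithm of \cite{CLS}. The third specifies its step sizes, which are also called learning parameters.

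\subsection{Minimization of a non-convex objective}

The loss and its Wirtinger gradient are
\[
f(z)=\frac1{2m}\sum_{r=1}^m\bigl(|a_r^*z|^2-y_r\bigr)^2,\qquad
\nabla f(z)=\frac1m\sum_{r=1}^m\bigl(|a_r^*z|^2-y_r\bigr)a_ra_r^*z .
\]
Put $\lambda^2=\frac1m\sum_ry_r$. Given learning parameters $\mu_1,\mu_2,\ldots>0$, the WF update is
\begin{equation}\label{eq:WF}
z_{\tau+1}=z_\tau-\frac{\mu_{\tau+1}}{\lambda^2}\,\nabla f(z_\tau).
\end{equation}

\subsection{Initialization via a spectral method}

As in \cite[Appendix B]{CLS}, the starting point is computed by the power method. Draw $v$ uniformly from the unit sphere of $\CC^n$, choose an integer $k\ge0$, and set
\begin{equation}\label{eq:init}
Y=\frac1m\sum_{r=1}^my_ra_ra_r^*,\qquad z_0=\lambda\,\frac{Y^kv}{\|Y^kv\|}.
\end{equation}
For large $k$ this approximates the leading eigenvector of $Y$. The choice $k=0$ is a purely random start.

\subsection{The learning parameters}

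Fix a base parameter $\mu>0$. Let $L=1/(2\mu)$, and let $d$ be the power of two in $[L^3,2L^3)$. Start from the one-element list $(\pi/2)$, and repeatedly replace each entry $\psi$ by the two consecutive entries $\psi/2$ and $\pi-\psi/2$, until the list has length $d$. The result $(\phi_1,\dots,\phi_d)$ is the Lebedev--Finogenov ordering \cite{LF} of the Chebyshev angles $(2j-1)\pi/(2d)$. Define
\begin{equation}\label{eq:nu}
\bar\nu_j=\frac1{L\sin^2(\phi_j/2)},\qquad \nu_j=(1+d^{-22}U_j)\,\bar\nu_j ,
\end{equation}
where the $U_j$ are independent and uniform on $[0,1]$, and are drawn afresh each time they are needed. We call a point $z$ \emph{stalled} if
\[
\|\nabla f(z)\|\le d^{-40}\lambda^3\qquad\text{and}\qquad f(z)>\mu^2\lambda^4 .
\]
In Algorithm \ref{alg}, a step means one application of \eqref{eq:WF}.

\begin{algorithm}[h]
\caption{Wirtinger flow with Chebyshev sweeps}\label{alg}
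\begin{algorithmic}
\STATE Compute $z_0$ by \eqref{eq:init}. Take one step with a parameter drawn uniformly from $[0,\mu]$.
\LOOP
\STATE \textbf{Ordinary step.} Take one step with parameter $\mu$.
\IF{the new point is stalled}
\STATE \textbf{Sweep.} Take steps with parameters $\nu_1,\dots,\nu_d$ in this order, and stop early as soon as a step ends at a point with $\|\nabla f\|>d^{-30}\lambda^3$.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

One pass through the loop is a \emph{round}. A sweep is \emph{complete} if all its $d$ steps are taken, and \emph{interrupted} otherwise.

\subsection{Wirtinger flow as a volume-expanding scheme}

We explain the rule heuristically. Near a point with Hessian $H$, a sequence of gradient steps acts on small displacements like $p(H)$, where $p(s)=\prod_j(1-\mu_js)$. With constant steps, waiting near a saddle point expands the unstable directions, but it also contracts the stable ones exponentially. A direction contracted at one saddle point may be the only way out of the next, so the waiting times can grow geometrically. This is the mechanism found in \cite{Du}.

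For the steps $\bar\nu_j$, the function $p$ is the Chebyshev polynomial of the interval $[0,L]$. It is bounded by one on this interval, and it is not small there except very near its roots. At a negative eigenvalue it is exponentially large. A complete sweep therefore expands one direction enormously and hardly contracts the others, so it increases volume. Other rounds may shrink volume, but they decrease the loss, which limits their number. Since the iterates stay in a bounded set, volume cannot grow for long. The tiny random factors in \eqref{eq:nu} keep eigenvalues from hitting the roots of $p$.

\section{Main Results}

\subsection{Exact phase retrieval from a linear number of measurements}

\begin{definition}
In the \emph{Gaussian model}, the vectors $a_r$ are independent with law $\mathcal N(0,I/2)+i\mathcal N(0,I/2)$. The distance to the solution set is $\dist(z,x)=\min_{\phi\in\R}\|z-e^{i\phi}x\|$.
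\end{definition}

\begin{theorem}\label{thm:main}
There are numerical constants $c_0,c_1,c_2,\gamma>0$ with the following property. Let $n\ge2$ and $m\ge c_0n$. In the Gaussian model there is an event of probability at least $1-8e^{-\gamma n}$ on which the statement below holds for every nonzero $x\in\CC^n$, every $0<\mu\le c_1/n$ and every $k\ge0$.

Run Algorithm \ref{alg} on the data \eqref{eq:data}, and let $\tau_*$ be the first time at which an ordinary step ends at a point with $f\le\mu^2\lambda^4$. Then
\begin{equation}\label{eq:burn}
\E\tau_*\le(1+k)\,\mu^{-c_2},
\end{equation}
where the expectation is over the random choices of the algorithm. Moreover, for all $\tau\ge\tau_*$,
\begin{equation}\label{eq:rate}
\dist(z_\tau,x)\le\frac18\Bigl(1-\frac\mu4\Bigr)^{(\tau-\tau_*)/2}\|x\| .
\end{equation}
\end{theorem}

On this event the iterates converge to the solution set with probability one. If $\mu=c_1/n$ and $k$ is polynomial in $n$, relative accuracy $\epsilon$ is reached after $n^{O(1)}+O(n\log(1/\epsilon))$ iterations on average.

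Compared with \cite[Theorem 3.3]{CLS}, the number of measurements drops to the optimal order, the failure probability becomes exponentially small, and one draw of the sampling vectors serves all signals. The range of $\mu$ and the geometric rate are unchanged. When $m$ is proportional to $n$, this range is the right one for a statement about all signals. Indeed, for $x=a_1/\|a_1\|$, formula \eqref{eq:hess} below shows that $x$ is a linearly unstable fixed point once $\mu$ exceeds about $m/n^2$. For a fixed signal one may raise the learning parameter to order $1/\log m$ after time $\tau_*$; see Section \ref{sec:local}.

The delay $\tau_*$ cannot be removed, because the first assertion of \cite[Theorem 3.3]{CLS} fails below $n\log n$ measurements. Chen and Cand\`es \cite{CC} pointed out the cause, which is that the largest $y_r$ dominates $Y$. We record a quantitative version.

\begin{proposition}\label{prop:orth}
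Fix $\epsilon\in(0,1)$, let $n\le m\le(1-\epsilon)n\log n$, and let $x$ be a deterministic unit vector. In the Gaussian model, a unit leading eigenvector $u$ of $Y$ satisfies $|x^*u|\to0$ in probability as $n\to\infty$.
\end{proposition}

Theorem \ref{thm:main} has three limitations. First, the exponent is large: the proof gives $c_2=255$, and we have not tried to optimize it. The bound \eqref{eq:burn} is thus of theoretical interest only. Second, the proof uses the random start of the power method, so it covers every finite $k$ but not the exact eigenvector. Third, we do not know whether the sweeps are needed. A polynomial bound for strictly constant steps with $m=O(n)$ is not proved here.

\subsection{Comparison with other non-convex schemes}

Truncated Wirtinger flow \cite{CC} and the amplitude-based methods of \cite{ZZLC,WGE} succeed with $O(n)$ measurements, and their iteration bounds are far better than ours. They change both the initialization and the search direction. Approximate message passing has recently been analyzed from a random start with $m$ proportional to $n$ \cite{CSX}. Our purpose is different, namely to settle what the original initialization and update can do.

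For the original update in the real Gaussian model, Ma, Wang, Chi and Chen \cite{MWCC} raised the step size to order $1/\log n$ when $m\gtrsim n\log n$. Chen, Chi, Fan and Ma \cite{CCFM} proved fast convergence from a random start when $m\gtrsim n\log^{13}m$. Both results concern a fixed signal. Whether $O(n)$ samples suffice from a random start is raised in \cite{SM}, where it is studied by numerical and non-rigorous methods.

Sun, Qu and Wright \cite{SQW} showed that $f$ has no spurious local minimizers when $m\gtrsim n\log^3n$. This was improved to $n\log n$ by Cai, Huang, Li and Wang \cite{CHLW} in the real case, and McRae \cite{McRae} obtained the same order in both the real and complex cases. McRae also reaches $O(n)$ by optimizing over matrices of logarithmic rank. Liu, Wang and Wu \cite{LWW} showed in the real case that one-point convexity, on which the analysis in \cite{CLS} relies, fails near the solution when $m=o(n\log n)$. We need a quantitative statement about negative curvature for $m=O(n)$, and prove it in Lemma \ref{lem:curv}. Its proof uses the complex structure in an essential way.

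A description of the landscape does not by itself bound the running time. Gradient descent avoids strict saddle points from almost every start \cite{LSJR}, but with steps below the inverse smoothness constant it may need exponential time \cite{Du}. The usual remedy adds random vectors to the iterates \cite{Jin}. Theorem \ref{thm:general} below gives polynomial time while moving only along the negative gradient. We are not aware of an earlier result of this kind.

Several of its ingredients are known. Chebyshev steps go back to Young \cite{Young}, and their stable ordering to Lebedev and Finogenov \cite{LF}. Bounds on products of consecutive factors, like Lemma \ref{lem:cheb}(b), were developed by Agarwal, Goel and Zhang \cite{AGZ}. The fact that such steps treat all eigenvalues in an interval equally is the equalization property emphasized by Altschuler and Parrilo \cite{AP}. He and Jiang \cite{HJ} use long steps to find first-order stationary points of non-convex functions faster. These works aim at acceleration, whereas we use long steps to prevent contraction. Deducing convergence from the growth of a measure is in the spirit of Rantzer's dual Lyapunov theorem \cite{Rantzer}.

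\section{Theory for General Objectives}

The step-size rule makes sense for any $C^2$ function $F:\R^N\to[0,\infty)$. Let $\mu$, $L$, $d$ and $\nu_j$ be as above. A step with parameter $t$ is now the map $z\mapsto z-t\nabla F(z)$. Given a threshold $F_*\in\R$, a point is stalled if $\|\nabla F\|\le d^{-40}$ and $F>F_*$. A sweep stops early when $\|\nabla F\|>d^{-30}$. Rounds are defined as in Algorithm \ref{alg}.

\begin{condition}[Smoothness Condition]\label{cond}
We have $N\le L$, and the set $\Omega=\{F\le L\}$ lies in a ball of radius $L$. There is a closed convex set $\cK$, containing all points within distance $1$ of $\Omega$, on which $\|\nabla^2F\|\le L$ and $\nabla^2F$ is $L$-Lipschitz in operator norm.
\end{condition}

\begin{definition}
Let $\Lambda\ge0$. A random vector $z\in\R^N$ is \emph{$\Lambda$-spread} if there is a bounded random variable $W\ge0$ such that $\E\log W\ge-\Lambda$ and
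\[
\E[W\varphi(z)]\le\int_{\R^N}\varphi\qquad\text{for every Borel function }\varphi\ge0 .
\]
\end{definition}

For example, a vector with density at most $e^\Lambda$ is $\Lambda$-spread, with $W=e^{-\Lambda}$. The variables $U_j$ are always taken independent of $(z,W)$.

\begin{theorem}\label{thm:general}
Suppose that Condition \ref{cond} holds and that $L$ exceeds a sufficiently large numerical constant. Run rounds from a $\Lambda$-spread random point of $\Omega$. Let $T$ be the index of the first round whose ordinary step ends at a point $w$ such that
\begin{equation}\label{eq:terminal}
F(w)\le F_*,\qquad\text{or}\qquad \|\nabla F(w)\|\le d^{-40}\ \text{ and }\ \lambda_{\min}(\nabla^2F(w))>-1/L .
\end{equation}
Then $\E T\le d^{83}+\Lambda$.
\end{theorem}

A round has at most $d+1$ steps, and $d<2L^3$. Taking $F_*<0$, we see that the method finds an approximate second-order stationary point in expected time polynomial in $L$ and $\Lambda$.

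\section{Proofs}

\subsection{Preliminaries}

The letter $C$ and the symbol $O(\cdot)$ refer to numerical constants. We assume throughout that $L$ is large, and use freely that $N\le L\le d^{1/3}$ and $\log d=O(\log L)$. Let $p_j(s)=\prod_{i\le j}(1-\bar\nu_is)$, with $p_0=1$. The following facts are proved in Appendix \ref{app:cheb}.

\begin{lemma}\label{lem:cheb}
\begin{enumerate}
\item[(a)] $1\le\bar\nu_jL\le4d^2$. In particular, $\nu_jL\le5d^2$ and $\nu_j\le d^2$.
\item[(b)] For $s\in[0,L]$ we have $|p_d(s)|\le1$, and every product of consecutive factors $1-\bar\nu_is$ has modulus at most $4d^4$.
\item[(c)] For $s\le-1/L$ we have $p_d(s)\ge\frac12e^{d/L}$.
\item[(d)] For each $s\le L$ there is an index $j_*$ such that $|1-\bar\nu_js|\ge d^{-2}$ for all $j\ne j_*$, and $\prod_{j\ne j_*}|1-\bar\nu_js|\ge1/(4d)$.
\end{enumerate}
\end{lemma}

We also use the area formula \cite{EG}. If $\Psi$ is a $C^1$ map from an $N$-dimensional manifold to $\R^N$ and $\psi\ge0$ is Borel, then
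\begin{equation}\label{eq:area}
\int\psi\,|\det D\Psi|=\int_{\R^N}\sum_{z\in\Psi^{-1}(w)}\psi(z)\,dw .
\end{equation}

Sections \ref{sec:general}--\ref{sec:volume} prove Theorem \ref{thm:general}. The remaining subsections apply it to phase retrieval.

\subsection{General convergence analysis}\label{sec:general}

Consider a round that starts at $z\in\Omega$ and uses the variables $U=(U_1,\dots,U_d)$. Let $w_0$ be the point after the ordinary step. Let $w_1,\dots,w_J$ be the points of the sweep, with $J=0$ if there is no sweep, and write $\Phi_U(z)=w_J$. We call the round \emph{expanding} if $J=d$ and $\lambda_{\min}(\nabla^2F(w_0))\le-1/L$.

\begin{lemma}[Descent]\label{lem:descent}
For all $z\in\Omega$ and all $U$, the points $w_0,\dots,w_J$ lie in $\cK$, and $F(\Phi_U(z))\le F(z)$. If $\|\nabla F(w_0)\|>d^{-40}$, or if the round has an interrupted sweep, then $F(\Phi_U(z))\le F(z)-d^{-80}/(6L)$.
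\end{lemma}

\begin{lemma}[Expansion]\label{lem:volume}
There is a Borel function $Z(z,U)\in[-\infty,\infty)$, bounded from above, with the following properties.
\begin{enumerate}
\item[(a)] For all $U$ and all Borel $\varphi\ge0$, we have $\int_\Omega e^{Z(z,U)}\varphi(\Phi_U(z))\,dz\le\frac12\int_\Omega\varphi$.
\item[(b)] For all $z\in\Omega$, we have $\E_UZ(z,U)\ge\PP_U(\text{expanding})-d^2\,\PP_U(\text{not expanding})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:descent}, every round starts in $\Omega$. In a round before the $T$th, $w_0$ violates \eqref{eq:terminal}. So either $\|\nabla F(w_0)\|>d^{-40}$, or $w_0$ is stalled and $\lambda_{\min}(\nabla^2F(w_0))\le-1/L$. Such a round is therefore expanding, or else it decreases $F$ by at least $d^{-80}/(6L)$. Since $0\le F\le L$ on $\Omega$, at most $T_0=6L^2d^{80}+1$ of the first $T$ rounds are not expanding.

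Let $S_i$ be the sum of the values of $Z$ over the first $i$ rounds, with $S_0=0$. Draw the variables $U$ of all rounds in advance and condition on them. Then $S_i$ is a function of the initial point. The definition of a spread vector and $i$ applications of Lemma \ref{lem:volume}(a) give
\[
\E[We^{S_i}]\le2^{-i}\operatorname{vol}(\Omega).
\]
Fix an integer $t$ and put $T'=\min(T,t)$. Summing over the possible values of $T'$ gives $\E[We^{S_{T'}}]\le2\operatorname{vol}(\Omega)\le2(2L)^N$. By Jensen's inequality,
\[
\E S_{T'}\le\Lambda+\log2+N\log(2L).
\]
On the other hand, the event $\{i\le T'\}$ is determined before the variables of round $i$ are used. Hence Lemma \ref{lem:volume}(b) gives
\[
\E S_{T'}\ge\E T'-(d^2+1)T_0 .
\]
Together these imply $\E T'\le d^{83}+\Lambda$. Now let $t\to\infty$.
\end{proof}

\subsection{Proof of the descent lemma}\label{sec:descent}

\emph{The ordinary step.} Let $z\in\Omega$. Moving a unit distance against the gradient gives $0\le L-\|\nabla F(z)\|+L/2$, so $\|\nabla F(z)\|\le3L/2$. A step with parameter $t\le\mu$ thus has length less than one. It stays in $\cK$ and decreases $F$ by at least $\frac34t\|\nabla F(z)\|^2$. Write $g_j=\nabla F(w_j)$. Since $\|g_0\|\le\frac32\|\nabla F(z)\|$, we obtain
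\begin{equation}\label{eq:ordinary}
F(w_0)\le F(z)-\frac{\|g_0\|^2}{6L}.
\end{equation}
This settles the case $J=0$.

\emph{Linearization of a sweep.} Suppose $J\ge1$, so that $\|g_0\|\le d^{-40}$, and put $H=\nabla^2F(w_0)$. We have $\|g_j\|\le d^{-30}$ for all $j<J$. Hence the sweep stays in the ball of radius $d^{-27}$ around $w_0$, which lies in $\cK$. If $H'$ is a Hessian at a point of this ball, or an average of such Hessians, then Lemma \ref{lem:cheb}(a) gives
\begin{equation}\label{eq:freeze}
\|\nu_jH'-\bar\nu_jH\|\le\nu_jLd^{-27}+d^{-22}\bar\nu_jL\le10d^{-20}.
\end{equation}
Let $G=\max_{j<J}\|g_j\|$, and define $q_j(g)=-\bar\nu_j\|g\|^2+\frac12\bar\nu_j^2g^\top Hg$. This quadratic form has norm at most $3d^4$. By Taylor's formula and \eqref{eq:freeze}, for $1\le j\le J$,
\begin{align}
g_j&=(I-\bar\nu_jH)g_{j-1}+e_j,\qquad\|e_j\|\le10d^{-20}G,\label{eq:grec}\\
F(w_j)-F(w_{j-1})&=q_j(g_{j-1})+O(d^{-18}G^2).\label{eq:frec}
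\end{align}
Write $g=g^++g^-$ for the decomposition along the nonnegative and the negative eigenspaces of $H$, and let $G^-=\max_{j<J}\|g_j^-\|$. Unrolling \eqref{eq:grec} and using Lemma \ref{lem:cheb}(b), we get
\begin{equation}\label{eq:plus}
\|g_j^+-p_j(H)g_0^+\|\le40d^{-15}G,\qquad\|p_j(H)g_0^+\|\le4d^4\|g_0\| .
\end{equation}
In particular $G\le G^-+4d^4\|g_0\|+40d^{-15}G$, so that
\begin{equation}\label{eq:G}
G\le2G^-+8d^4\|g_0\| .
\end{equation}

Next, $q_j(g)=q_j(g^+)+q_j(g^-)$ and $q_j(g^-)\le-\|g^-\|^2/L$. By the first bound in \eqref{eq:plus},
\[
q_j(g_{j-1}^+)=q_j\bigl(p_{j-1}(H)g_0^+\bigr)+O(d^{-11}G^2).
\]
Put $\Sigma=\sum_{j=1}^Jq_j(p_{j-1}(H)g_0^+)$. Summing \eqref{eq:frec} and then using \eqref{eq:G} yields
\begin{equation}\label{eq:energy}
F(w_J)-F(w_0)\le\Sigma-\frac{(G^-)^2}{L}+O(d^{-10}G^2)\le\Sigma-\frac{(G^-)^2}{2L}+\frac{\|g_0\|^2}{d}.
\end{equation}

\emph{Complete sweeps.} For an eigenvalue $s>0$ of $H$,
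\[
\sum_{j=1}^d\Bigl(-\bar\nu_j+\frac12\bar\nu_j^2s\Bigr)p_{j-1}(s)^2=\sum_{j=1}^d\frac{p_j(s)^2-p_{j-1}(s)^2}{2s}=\frac{p_d(s)^2-1}{2s}\le0 .
\]
For $s=0$ every term on the left is negative. Thus $\Sigma\le0$. Since $d\ge6L$, the inequalities \eqref{eq:ordinary} and \eqref{eq:energy} give $F(w_d)\le F(z)$.

\emph{Interrupted sweeps.} Here $d^{-30}<\|g_J\|\le6d^2G$. As $\|g_0\|\le d^{-40}$, the bound \eqref{eq:G} gives $G^-\ge d^{-32}/13$, and hence $(G^-)^2/(2L)\ge d^{-65}$. The second bound in \eqref{eq:plus} gives $\Sigma\le d\cdot3d^4\cdot16d^8\cdot d^{-80}=48d^{-67}$. By \eqref{eq:energy}, the sweep decreases $F$ by at least $d^{-66}$. This proves Lemma \ref{lem:descent}.\qed

\subsection{Proof of the expansion lemma}\label{sec:volume}

A long step need not be injective. We first attach weights to points in order to account for multiple preimages.

\emph{Weights.} Let $\cK'=\{w\in\cK:\|\nabla F(w)\|\le d^{-30}\}$. Fix a parameter $\nu=\nu_j$ and let $\Psi(w)=w-\nu\nabla F(w)$. Let $\sigma(w)$ be the smallest singular value of $D\Psi(w)=I-\nu\nabla^2F(w)$. Set
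\[
\sigma_0=10d^{-26},\qquad\omega_\nu(w)=\min\{1,\sigma(w)/\sigma_0\}^N .
\]
We claim that for every $b\in\R^N$,
\begin{equation}\label{eq:kraft}
\sum_{w\in\cK':\ \Psi(w)=b}\omega_\nu(w)\le1 .
\end{equation}
This is clear if there is at most one preimage, so suppose there are more. All of them lie within $R=\nu d^{-30}$ of $b$. For distinct preimages $w$ and $w'$, Taylor's formula gives $\sigma(w)\|w-w'\|\le\frac12\nu L\|w-w'\|^2$. With $r(w)=\sigma(w)/(\nu L)$, this says $2r(w)\le\|w-w'\|\le2R$. So the open balls of radius $r(w)$ around the preimages are disjoint, and they lie in the ball of radius $2R$ around $b$. Comparing volumes gives $\sum(r(w)/2R)^N\le1$. Since $2R\nu L\le\sigma_0$, the claim follows.

By \eqref{eq:area} and \eqref{eq:kraft}, for every Borel $\varphi\ge0$,
\begin{equation}\label{eq:onestep}
\int_{\cK'}\omega_\nu\,|\det D\Psi|\;\varphi\circ\Psi\le\int\varphi .
\end{equation}
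The ordinary step is injective on $\cK$, because $\mu\nabla F$ is $\frac12$-Lipschitz there. It therefore satisfies \eqref{eq:onestep} on all of $\cK$ with weight one. Its Jacobian determinant is at least $2^{-N}$.

\emph{Proof of (a).} Define
\begin{align*}
X_j&=\log\omega_{\nu_j}(w_{j-1})+\log\bigl|\det\bigl(I-\nu_j\nabla^2F(w_{j-1})\bigr)\bigr|,\\
Z&=-\log(2d+2)+\log\det\bigl(I-\mu\nabla^2F(z)\bigr)+\sum_{j=1}^JX_j .
\end{align*}
This is bounded from above. Fix $U$ and split $\Omega$ into $d+1$ Borel sets according to the value of $J$. On each of them $\Phi_U$ is a fixed composition of steps, and $w_0,\dots,w_{J-1}\in\cK'$. Since $\Phi_U(\Omega)\subset\Omega$, we may assume that $\varphi$ vanishes off $\Omega$. Applying \eqref{eq:onestep} once for each step bounds the contribution of each set by $(2d+2)^{-1}\int_\Omega\varphi$. Summing over the $d+1$ sets proves (a).

\emph{Proof of (b).} The event $\{j\le J\}$ and the point $w_{j-1}$ depend only on $z$ and $U_1,\dots,U_{j-1}$. So $\E_UZ=\E_U\bar Z$, where $\bar Z$ is obtained from $Z$ by replacing each $X_j$ with its average $\bar X_j$ over $U_j$ alone. It suffices to show that $\bar Z\ge-d^2$ always, and that $\bar Z\ge1$ for an expanding round.

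Fix $s\in\R$. If $\bar\nu_js\le1/2$, then $|1-\nu_js|\ge1/4$. Otherwise $1-\nu_js$ is uniform on an interval of length at least $d^{-22}/2$. The mean of $\log|\cdot|$ over an interval of length $\ell$ is at least $\log(\ell/2e)$, and $\int_\R\log^+(\sigma_0/|t|)\,dt=2\sigma_0$. In both cases, therefore,
\begin{equation}\label{eq:jitter}
\E_{U_j}\log|1-\nu_js|\ge-23\log d,\qquad\E_{U_j}\log^+\frac{\sigma_0}{|1-\nu_js|}\le40d^{-4}.
\end{equation}
Let $s_{j,1}\le\dots\le s_{j,N}$ be the eigenvalues of $\nabla^2F(w_{j-1})$. We have
\[
\log\omega_{\nu_j}(w_{j-1})\ge-N\sum_{i=1}^N\log^+\frac{\sigma_0}{|1-\nu_js_{j,i}|},
\]
and $40N^2d^{-4}\le1/d$. Hence
\begin{equation}\label{eq:Xbar}
\bar X_j\ge-\frac1d+\sum_{i=1}^N\E_{U_j}\log|1-\nu_js_{j,i}| .
\end{equation}
With the first bound in \eqref{eq:jitter}, this gives $\bar Z\ge-CNd\log d\ge-d^2$ for every round.

Now let the round be expanding, and let $s_1\le\dots\le s_N$ be the eigenvalues of $H=\nabla^2F(w_0)$. By \eqref{eq:freeze} and Weyl's inequality, $|\nu_js_{j,i}-\bar\nu_js_i|\le10d^{-20}$ for every value of $U_j$. Thus
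\begin{equation}\label{eq:compare}
|1-\bar\nu_js_i|\ge d^{-2}\quad\Longrightarrow\quad|1-\nu_js_{j,i}|\ge(1-10d^{-18})\,|1-\bar\nu_js_i| .
\end{equation}
For each $i\ge2$, apply Lemma \ref{lem:cheb}(d) to $s_i$. Using \eqref{eq:compare} for $j\ne j_*$ and \eqref{eq:jitter} for $j=j_*$, we get
\[
\sum_{j=1}^d\E_{U_j}\log|1-\nu_js_{j,i}|\ge-\log(8d)-23\log d\ge-25\log d .
\]
Since $s_1\le-1/L$, the implication \eqref{eq:compare} applies to $i=1$ for all $j$. By Lemma \ref{lem:cheb}(c), the corresponding sum is at least $d/L-\log4$. Inserting these bounds into \eqref{eq:Xbar} gives
\[
\bar Z\ge\frac dL-CN\log d\ge L^2-CL\log L\ge1 .
\]
This proves Lemma \ref{lem:volume}.\qed

\subsection{Formulas for the gradient and Hessian}

We return to phase retrieval. Identify $\CC^n$ with $\R^N$, $N=2n$, using the inner product $\Real(u^*w)$. Write $\avg{b_r}=\frac1m\sum_{r=1}^mb_r$ and $\rho_r=|a_r^*z|^2-y_r$. From now on,
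\[
F=\tfrac12f=\tfrac14\avg{\rho_r^2}.
\]
The Euclidean gradient of $F$ is the vector $\nabla f$ in \eqref{eq:WF}. Its Hessian is the quadratic form
\begin{equation}\label{eq:hess}
Q_z(w)=\avg{\rho_r|a_r^*w|^2+2\bigl(\Real(z^*a_ra_r^*w)\bigr)^2}
=\avg{(2|a_r^*z|^2-y_r)|a_r^*w|^2+\Real\bigl((z^*a_ra_r^*w)^2\bigr)}.
\end{equation}

\subsection{Expectation and concentration}

With $m=O(n)$, fourth moments do not concentrate uniformly. The failure is caused by a few rows, and these rows are nearly orthogonal. Let $A$ be the matrix with rows $a_r^*$, and let $A_S$ consist of the rows indexed by $S$. Put
\[
K=(m/n)^{1/10},\qquad S(w)=\{r:|a_r^*w|>K\|w\|\}.
\]
The next lemma is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:conc}
For each $\delta\in(0,0.01]$ there are $c(\delta)\ge1$ and $\gamma(\delta)>0$ such that, if $m\ge c(\delta)n$, the following hold with probability at least $1-8e^{-\gamma(\delta)n}$.
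\begin{enumerate}
\item[(a)] $\|\frac1mA^*A-I\|\le\delta$.
\item[(b)] Every union $S$ of at most five sets $S(w)$ obeys $|S|\le\delta n$ and $\|\frac1nA_SA_S^*-I\|\le\delta$.
\item[(c)] Let $\cW$ be any set of at most three vectors, and let $S=\bigcup_{w\in\cW}S(w)$. If at least two entries of $(w_1,w_2,w_3,w_4)$ belong to $\cW$, then
\[
\Bigl|\frac1m\sum_{r\notin S}(w_1^*a_ra_r^*w_2)(w_3^*a_ra_r^*w_4)-(w_1^*w_2)(w_3^*w_4)-(w_1^*w_4)(w_3^*w_2)\Bigr|\le\delta\prod_{j=1}^4\|w_j\| .
\]
\end{enumerate}
\end{lemma}

We work on this event from now on. The numerical constant $\delta$ is fixed in the next subsection, and the constants $C$ there do not depend on it. Splitting the rows according to $S(w)$ gives the first of the bounds
\begin{equation}\label{eq:moments}
(2-\delta)\|w\|^4\le\avg{|a_r^*w|^4}\le3n\|w\|^4,\qquad(1-\delta)\|x\|^2I\preceq Y\preceq3n\|x\|^2I .
\end{equation}
Indeed, the rows in $S=S(w)$ contribute at most $\|A_Sw\|^4/m\le(1+\delta)^2n\|w\|^4$. The lower bound on $Y$ follows from (c) with $\cW=\{x\}$, and the upper bound follows from the Cauchy--Schwarz inequality.

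\subsection{Proof of negative curvature}

\begin{lemma}\label{lem:curv}
If $\delta$ is a sufficiently small numerical constant, then for all $x\ne0$ and all $z$:
\begin{enumerate}
\item[(a)] $\avg{\rho_r^2}\ge0.4\,\|x\|^2\dist^2(z,x)$.
\item[(b)] If $\|\nabla f(z)\|<\delta\|x\|^2\dist(z,x)$, then $\lambda_{\min}(\nabla^2F(z))<-\delta\|x\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity and a change of phase, assume $\|x\|=1$ and $\alpha:=x^*z\ge0$. Put
\[
h=z-x,\qquad s=\|z\|^2,\qquad\beta=2s-1,\qquad R=1+\|z\| .
\]
Then $\|h\|=\dist(z,x)\le R$ and $\alpha^2\le s$. We use Lemma \ref{lem:conc} with $\cW=\{x,z,h\}$, and call the rows in the resulting set $S$ \emph{heavy} and the others \emph{light}. Note that
\begin{equation}\label{eq:rho}
\rho_r=z^*a_ra_r^*h+h^*a_ra_r^*x .
\end{equation}

For (a), the light rows contribute at least $2s^2-2s+2-2\alpha^2-\delta R^2\|h\|^2$ to $\avg{\rho_r^2}$. Moreover
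\[
2s^2-2s+2-2\alpha^2=\tfrac12\|h\|^2\|z+x\|^2+\tfrac32(s-1)^2\ge\tfrac12(1+s)\|h\|^2
\]
and $R^2\le2(1+s)$. This proves (a).

For (b), suppose that $\|\nabla f(z)\|<\delta\|h\|$, so that $h\ne0$, and that $Q_z(w)\ge-\delta\|w\|^2$ for all $w$. We derive a contradiction in four steps.

\emph{Step 1: the light rows.} By \eqref{eq:rho}, \eqref{eq:hess} and Lemma \ref{lem:conc}(c), the light rows contribute
\[
\beta z-\alpha x+O(\delta R^2\|h\|)\qquad\text{and}\qquad\beta\|w\|^2-|x^*w|^2+4(\Real z^*w)^2+O(\delta R^2\|w\|^2)
\]
to $\nabla f(z)$ and to $Q_z(w)$, respectively. Also, $\beta z-\alpha x=2(s-1)z+h+(1-\alpha)x$ has norm at most $2R^2\|h\|$.

\emph{Step 2: coordinates for the heavy rows.} Form an $n\times n$ matrix $B$ from the rows $a_r^*/\sqrt n$, $r\in S$, and an orthonormal basis of their orthogonal complement. Multiply each row by a unit complex number so that $p:=Bz$ is a real vector. By Lemma \ref{lem:conc}(b), $\|BB^*-I\|\le\delta$. Hence $\|B^*B-I\|\le\delta$ and $\|(B^*)^{-1}-B\|\le2\delta$.

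Write $q=Bx=q'+iq''$ with $q'$ and $q''$ real. Let $\Delta$ be the diagonal matrix with entries $\frac{n^2}m(p_j^2-|q_j|^2)$ in the heavy coordinates and zeros elsewhere. Then $\frac1m\sum_{r\in S}\rho_ra_ra_r^*=B^*\Delta B$, and
\begin{equation}\label{eq:sign}
p^\top\Delta p-q^*\Delta q=\sum_j\Delta_{jj}\,(p_j^2-|q_j|^2)\ge0 .
\end{equation}
Set $M=\beta I+\Delta$. The heavy rows contribute $B^*\Delta p$ to the gradient. Multiplying $\nabla f(z)$ by $(B^*)^{-1}$ and using Step 1, we find
\begin{equation}\label{eq:first}
\|Mp-\alpha q\|\le C\delta R^2\|h\| .
\end{equation}
For a real vector $\xi$, take $w=iB^{-1}\xi$. Then $\Real(z^*a_ra_r^*w)=0$ for all $r\in S$, so the heavy rows contribute exactly $\xi^\top\Delta\xi$ to $Q_z(w)$. Furthermore,
\[
\|w\|^2=(1+O(\delta))\|\xi\|^2,\qquad x^*w=iq^*\xi+O(\delta\|\xi\|),\qquad\Real z^*w=O(\delta R\|\xi\|).
\]
The assumption on $Q_z$ therefore gives
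\begin{equation}\label{eq:second}
\xi^\top M\xi\ge|q^*\xi|^2-C\delta R^2\|\xi\|^2\qquad\text{for all }\xi\in\R^n .
\end{equation}

\emph{Step 3: $z$ is bounded and correlated with $x$.} Adding \eqref{eq:second} for $\xi=q'$ and for $\xi=q''$ gives
\[
q^*Mq\ge\|q'\|^4+\|q''\|^4-C\delta R^2\ge\tfrac12-C\delta R^2 .
\]
By \eqref{eq:sign} and \eqref{eq:first},
\[
q^*Mq\le\beta(\|q\|^2-\|p\|^2)+p^\top Mp\le\beta(1-s)+\alpha^2+C\delta R^4 .
\]
Hence $2s^2-3s+\frac32-\alpha^2\le C\delta(1+s)^2$. If $s\ge2$, the left side is at least $2s^2-4s+\frac32\ge(1+s)^2/6$, which is impossible for small $\delta$. So $s<2$ and $R<3$. Since $2s^2-3s+\frac32\ge\frac38$, we also get $\alpha\ge\frac12$.

\emph{Step 4: a direction of negative curvature.} The vector $Mp$ is real. Taking imaginary parts in \eqref{eq:first} gives $\|q''\|\le C\delta\|h\|$. Let
\[
\xi=p-q'=Bh+O(\delta\|h\|).
\]
By \eqref{eq:second}, $\Delta\succeq-(\beta+C\delta)I\succeq-4I$. Together with \eqref{eq:sign} this yields
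\[
\xi^\top\Delta\xi=2\xi^\top\Delta p-(p^\top\Delta p-q^*\Delta q)-q''^{\top}\Delta q''\le2\xi^\top\Delta p+4\|q''\|^2 .
\]
By \eqref{eq:first}, $\Delta p=-B(\beta z-\alpha x)+O(\delta\|h\|)$, and this vector has norm $O(\|h\|)$. Thus
\[
\xi^\top\Delta p=-\beta(s-\alpha)+\alpha(\alpha-1)+O(\delta\|h\|^2).
\]
We also have $|q^*\xi|^2=(\alpha-1)^2+O(\delta\|h\|^2)$ and $\|h\|^2=s-2\alpha+1$. Inserting all this into \eqref{eq:second} gives
\[
-C\delta\|h\|^2\le\beta\|h\|^2-2\beta(s-\alpha)+2\alpha(\alpha-1)-(\alpha-1)^2=-2(s-1)^2-(s-\alpha^2).
\]
Finally, $|1-\alpha|\le|1-\alpha^2|\le|1-s|+(s-\alpha^2)$ and $s-\alpha^2\le2$, so
\[
\|h\|^2=(1-\alpha)^2+(s-\alpha^2)\le2(s-1)^2+5(s-\alpha^2).
\]
We conclude that $\|h\|^2\le5C\delta\|h\|^2$, which is false for small $\delta$.
\end{proof}

\subsection{Proof of smoothness and local contraction}\label{sec:local}

Multiplying $x$ by a positive number multiplies all iterates of Algorithm \ref{alg} by that number. We may therefore assume $\lambda=1$ for the rest of the proof. Then $0.99\le\|x\|^2\le1.02$ by Lemma \ref{lem:conc}(a). We take $c_1$ small, depending on $\delta$, so that $L/n\ge1/(2c_1)$ is as large as needed.

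\begin{lemma}\label{lem:smooth}
The function $F$ satisfies Condition \ref{cond}, and the unit sphere lies in $\Omega$.
\end{lemma}

\begin{proof}
Consider the norm $|w|_4=\avg{|a_r^*w|^4}^{1/4}$. By \eqref{eq:moments}, $\|w\|\le|w|_4\le(3n)^{1/4}\|w\|$. For a unit vector $z$ we have $F(z)\le\frac14(|z|_4^4+|x|_4^4)\le2n\le L$. If $F(z)\le L$, then $|z|_4^2\le|x|_4^2+2\sqrt L\le4\sqrt L$. So $\Omega$ lies in a ball of radius $L$, and its $1$-neighborhood lies in the convex set $\cK=\{|z|_4\le3L^{1/4}\}$. For $z,z'\in\cK$ and a unit vector $w$, formula \eqref{eq:hess} and H\"older's inequality give
\begin{align*}
|Q_z(w)|&\le(3|z|_4^2+|x|_4^2)\,|w|_4^2\le C\sqrt{Ln}\le L,\\
|Q_z(w)-Q_{z'}(w)|&\le3|z-z'|_4\,(|z|_4+|z'|_4)\,|w|_4^2\le CL^{1/4}n^{3/4}\|z-z'\|\le L\|z-z'\| .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:local}
If $\dist(z,x)\le1/(24\sqrt n)$ and $0\le t\le1/(24\|Y\|)$, then
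\[
\dist^2(z-t\nabla f(z),x)\le(1-t/4)\dist^2(z,x).
\]
\end{lemma}

\begin{proof}
Choose the phase of $x$ so that $h=z-x$ has norm $\dist(z,x)$. By Lemma \ref{lem:curv}(a), $\|h\|^2\le3\avg{\rho_r^2}$. Since $2\Real(h^*a_ra_r^*z)=\rho_r+|a_r^*h|^2$, the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\[
2\Real h^*\nabla f(z)\ge\avg{\rho_r^2}-\sqrt{3n}\,\|h\|^2\avg{\rho_r^2}^{1/2}\ge(1-3\sqrt n\|h\|)\avg{\rho_r^2}\ge\tfrac78\avg{\rho_r^2}.
\]
For a unit vector $w$,
\[
|w^*\nabla f(z)|^2\le\avg{\rho_r^2}\avg{|a_r^*z|^2|a_r^*w|^2}\le\avg{\rho_r^2}\bigl(2\|Y\|+6n\|h\|^2\bigr)\le3\|Y\|\avg{\rho_r^2}.
\]
Hence $\|h-t\nabla f(z)\|^2\le\|h\|^2-\frac34t\avg{\rho_r^2}\le(1-t/4)\|h\|^2$.
\end{proof}

We always have $\|Y\|\le4n$. For a fixed signal, $\|Y\|\le(1+\delta)\max_ry_r=O(\log m)$ with high probability. This justifies the remark on larger steps after Theorem \ref{thm:main}.

\subsection{Wirtinger flow initialization}

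The point $z_0$ lies on a sphere, so it is not spread. The random first step supplies the missing dimension.

\begin{lemma}\label{lem:init}
The iterate $z_1$ lies in $\Omega$ and is $\Lambda$-spread with $\Lambda=L^3(1+k)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:smooth} and the first paragraph of Section \ref{sec:descent}.

View $B=Y^k$ as a real $N\times N$ matrix. By \eqref{eq:moments}, its condition number $\kappa$ is at most $(4n)^k$. We may write $z_0=Bg/\|Bg\|$ with $g$ standard normal in $\R^N$. Relative to the uniform law on the sphere $\mathbb S^{N-1}$, the density of $z_0$ is $|\det B|^{-1}\|B^{-1}z\|^{-N}\le\kappa^N$. Let $t$ be the first learning parameter. Then $(z_0,t)$ has density at most $\varrho=\kappa^N/(\mu|\mathbb S^{N-1}|)$ on $\mathbb S^{N-1}\times[0,\mu]$.

We have $z_1=\Psi(z_0,t)$ with $\Psi(z,t)=z-t\nabla F(z)$. The Jacobian of $\Psi$ on $\mathbb S^{N-1}\times[0,\mu]$ is $|P(z,t)|$, where
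\[
P(z,t)=\det\begin{pmatrix}I-t\nabla^2F(z)&-\nabla F(z)\\z^\top&0\end{pmatrix}
=z^\top\operatorname{adj}\bigl(I-t\nabla^2F(z)\bigr)\nabla F(z).
\]
By B\'ezout's theorem, the number of nonsingular solutions of a square polynomial system is at most the product of the degrees. So the system $\Psi(z,t)=b$, $\|z\|^2=1$ has at most $2\cdot4^N$ solutions with $P\ne0$. By \eqref{eq:area}, the bounded variable
\[
W=\frac{|P(z_0,t)|}{2\cdot4^N\varrho}
\]
satisfies $\E[W\varphi(z_1)]\le\int\varphi$ for all Borel $\varphi\ge0$. It remains to bound $\E\log|P(z_0,t)|$ from below.

We first find one point where $P$ is not small. Since $|S(x)|\le\lfloor\delta n\rfloor\le n-2$, there is a unit vector $z^\circ\in\CC^n$ with $x^*z^\circ=0$ and $a_r^*z^\circ=0$ for all $r\in S(x)$. By \eqref{eq:moments} and Lemma \ref{lem:conc}(c),
\[
P(z^\circ,0)=\avg{|a_r^*z^\circ|^4}-\avg{y_r|a_r^*z^\circ|^2}\ge2-\delta-(1+\delta)\|x\|^2\ge\tfrac12 .
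\]

Next, let $X$ be standard normal or uniform on $[0,1]$. Then $\E\log|X-\zeta|\ge\log(1+|\zeta|)-C$ for all $\zeta\in\CC$. Indeed, the negative part of the logarithm has bounded mean because $X$ has a bounded density, and $|X-\zeta|\ge|\zeta|/2$ with probability at least $1-4/|\zeta|^2$. By factoring, every univariate polynomial $\Pi$ of degree at most $\ell$ satisfies
\begin{equation}\label{eq:logpoly}
\E\log|\Pi(X)|\ge\log|\Pi(X^\circ)|-C\ell\qquad\text{for all }X^\circ\in[-1,1].
\end{equation}

The polynomial $P$ is even in $z$. It has degree at most $\ell=2N+2$ in $z$, and degree less than $N$ in $t$. On the sphere it thus agrees with a polynomial $\tilde P(z,t)$ that is homogeneous of degree $\ell$ in $z$. Apply \eqref{eq:logpoly} to $\tilde P(Bg,t)$ successively in each of the $N+1$ independent variables $g_1,\dots,g_N,t/\mu$. Use the base point $g^\circ=B^{-1}z^\circ/\|B^{-1}z^\circ\|$, $t^\circ=0$. This gives
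\begin{align*}
\E\log|P(z_0,t)|&=\E\log|\tilde P(Bg,t)|-\ell\,\E\log\|Bg\|\\
&\ge\log\tfrac12-\ell\log\|B^{-1}\|-C\ell(N+1)-\ell\log(\sqrt N\|B\|)\ \ge\ -\ell\log\kappa-CN^2 .
\end{align*}
Since $|\mathbb S^{N-1}|\ge N^{-N}$, we obtain
\[
\E\log W\ge-CN^2-\log(2L)-(3N+2)\,k\log(4n)\ge-L^3(1+k).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\delta$ as in Lemma \ref{lem:curv}, and take $c_0=c(\delta)$ and $\gamma=\gamma(\delta)$. The event in Lemma \ref{lem:conc} does not depend on $x$, $\mu$ or $k$. With $\lambda=1$, the rounds of Algorithm \ref{alg} are those of Theorem \ref{thm:general} for $F=f/2$ and $F_*=\mu^2/2$, started at $z_1$. That theorem applies by Lemmas \ref{lem:smooth} and \ref{lem:init}.

Suppose that $w\in\Omega$ satisfies $F(w)>F_*$ and $\|\nabla F(w)\|\le d^{-40}$. Condition \ref{cond} gives $F(w)\le\frac L2\dist^2(w,x)$, so $\dist^2(w,x)>\mu^2/L\ge d^{-2}$. For large $L$, Lemma \ref{lem:curv}(b) applies and shows that $\lambda_{\min}(\nabla^2F(w))<-\delta\|x\|^2\le-1/L$. Thus \eqref{eq:terminal} holds at a point of $\Omega$ exactly when $f\le\mu^2$ there. It follows that $\tau_*\le1+(d+1)T$. Since $L^3\le d\le\mu^{-3}$,
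\[
\E\tau_*\le1+(d+1)\bigl(d^{83}+d(1+k)\bigr)\le d^{85}(1+k)\le\mu^{-255}(1+k).
\]

Ordinary steps do not increase $f$. So no point after time $\tau_*$ is stalled, and all later steps have parameter $\mu$. By Lemma \ref{lem:curv}(a),
\[
\dist(z_{\tau_*},x)\le\sqrt6\,\mu\le\frac1{24\sqrt n}\le\frac{\|x\|}8 .
\]
Also $\mu\le1/(96n)\le1/(24\|Y\|)$. Induction with Lemma \ref{lem:local} gives \eqref{eq:rate}.\qed

\appendix

\section{Expectations and deviations}\label{app:conc}

\subsection{Proof of Lemma \ref{lem:conc}}

We use a standard estimate \cite[Theorem 5.39]{V}, whose proof is the same over $\CC$. If $\Gamma$ is a $p\times q$ standard complex Gaussian matrix and $p\ge C\delta^{-2}q$, then
\begin{equation}\label{eq:wishart}
\PP\bigl(\|\Gamma^*\Gamma/p-I\|>\delta\bigr)\le2e^{-c\delta^2p}
\end{equation}
for a numerical constant $c>0$. Taking $\Gamma=A$ proves (a). Recall that $m=nK^{10}$. By increasing $c(\delta)$, we may assume that $K$ is as large as we wish in terms of $\delta$.

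For (b), suppose first that $K>n$. Since $\E e^{\|a_r\|^2/2}=2^n$,
\[
\PP\bigl(\max_r\|a_r\|>K\bigr)\le K^{11}2^Ke^{-K^2/2}\le e^{-n}.
\]
Outside this event all the sets $S(w)$ are empty.

Now suppose that $K\le n$, and put $\ell=\lfloor n/K\rfloor\ge n/(2K)$. There are at most $\exp\bigl(\frac nK\log(2eK^{11})\bigr)$ index sets of size $\ell$. Apply \eqref{eq:wishart} to $\Gamma=A_S^*$ and take a union bound. With probability at least $1-2e^{-c\delta^2n/2}$, every $S$ with $|S|\le\ell$ obeys $\|\frac1nA_SA_S^*-I\|\le\delta$. On this event, any $S\subset S(w)$ with $|S|\le\ell$ satisfies $|S|K^2\le\|A_S\|^2\le2n$. As $\ell K^2>2n$, this forces $|S(w)|\le2n/K^2$. A union of five such sets has size at most $10n/K^2\le\ell\le\delta n$. This proves (b).

For (c), by homogeneity we may assume that all vectors have unit norm. Let $[t]$ be the projection of $t\in\CC$ onto the disk of radius $K$, and put
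\[
\Pi(w_1,\dots,w_4)=\avg{[w_1^*a_r]\,[a_r^*w_2]\,[w_3^*a_r]\,[a_r^*w_4]}.
\]
The unit sphere has a $K^{-5}$-net with at most $(3K^5)^{2n}$ points. The summands are bounded by $K^4$. By Hoeffding's inequality for the real and imaginary parts and a union bound, with probability at least $1-4e^{-n}$,
\[
|\Pi-\E\Pi|\le CK^4\sqrt{\frac{n\log K}{m}}=\frac{C\sqrt{\log K}}{K}
\]
for all quadruples from the net. Given (a), both $\Pi$ and $\E\Pi$ are $2K^3$-Lipschitz in each argument. So the bound extends to all quadruples of unit vectors, with a larger $C$. By H\"older's inequality and Wick's formula,
\[
\E\Pi\longrightarrow(w_1^*w_2)(w_3^*w_4)+(w_1^*w_4)(w_3^*w_2)\qquad\text{as }K\to\infty,
\]
uniformly in the vectors and in $n$.

It remains to compare $\Pi$ with the sum in (c). Fix two entries of the quadruple that lie in $\cW$, and call the other two $w$ and $w'$. The two sums have the same terms outside $S'=S\cup S(w)\cup S(w')$. For $r\in S'$, the term of either sum has modulus at most $K^2|a_r^*w||a_r^*w'|$. By (b), the sums therefore differ by at most $2K^2\|A_{S'}\|^2/m\le4K^{-8}$. This proves (c) for large $K$. The failure probabilities add up to at most $8e^{-\gamma(\delta)n}$.\qed

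\subsection{Proof of Proposition \ref{prop:orth}}

By unitary invariance, take $x=e_1$. Let $b_r$ consist of the last $n-1$ coordinates of $a_r$; these vectors are independent of the first coordinates. Write
\[
Y=\begin{pmatrix}Y_{11}&g^*\\g&Y'\end{pmatrix}.
\]
Then $Y_{11}=\avg{y_r^2}\to2$ in probability, and $\E\|g\|^2=6(n-1)/m$. Let $r_0$ be the index of the largest $y_r$, so that $y_{r_0}/\log n\to1$ in probability. Put $b=b_{r_0}/\|b_{r_0}\|$ and $\theta=(n\log n)/m\ge1/(1-\epsilon)$. Given $(y_r)$ and $b_{r_0}$, the variables $|b_r^*b|^2$ with $r\ne r_0$ are independent standard exponentials. Hence
\[
\|Y\|\ge b^*Y'b=\frac{y_{r_0}\|b_{r_0}\|^2}m+\frac1m\sum_{r\ne r_0}y_r|b_r^*b|^2=(1+o_P(1))(\theta+1).
\]
Since $\theta-1\ge\epsilon\theta$, we have $\|Y\|-Y_{11}\ge\epsilon\theta/2$ with probability tending to one. The first row of the equation $Yu=\|Y\|u$ now gives
\[
|x^*u|\le\frac{\|g\|}{\|Y\|-Y_{11}}=O_P\Bigl(\frac{\sqrt{n/m}}{\epsilon\theta}\Bigr)=O_P\Bigl(\frac1{\epsilon\sqrt{\log n}}\Bigr),
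\]
which proves the proposition.\qed

\section{The Chebyshev Steps}\label{app:cheb}

We prove Lemma \ref{lem:cheb}. Part (a) follows from $\sin(\phi_j/2)\ge\sin(\pi/4d)\ge1/(2d)$.

For (b), view the construction of the angles as a binary tree, as in \cite{LF,AGZ}. The root is $\pi/2$, the children of $\psi$ are $\psi/2$ and $\pi-\psi/2$, and the leaves are $\phi_1,\dots,\phi_d$. Write $s=L\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. If a node $\psi$ has $2^l$ leaves below it, then the product of their factors $1-\bar\nu_js$ equals
\[
\frac{\cos(2^l\theta)-\cos\psi}{1-\cos\psi}.
\]
This is immediate for $l=0$, and follows by induction from the double-angle formula. At the root it gives $p_d(s)=\cos(d\theta)$. Thus $p_d(s)=T_d(1-2s/L)$, where $T_d$ is the Chebyshev polynomial, and $|p_d|\le1$ on $[0,L]$.

The product at a node $\psi$ has modulus at most $b(\psi):=1/\sin^2(\psi/2)\ge1$. We have $b(\psi/2)\,b(\pi-\psi/2)=4b(\psi)$. Consider the path from the root to a leaf $\phi$. By telescoping, the product of $b$ over the siblings of the nodes on this path is
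\[
d^2\,b(\pi/2)/b(\phi)\le2d^2 .
\]
A proper interval of leaves $\{i,\dots,j\}$ is the disjoint union of its maximal subtrees. The root of each such subtree is the sibling of a node on the path to leaf $i-1$ or to leaf $j+1$. Since $b\ge1$, the product over the interval has modulus at most $(2d^2)^2$. This proves (b).

For (c), if $s\le-1/L$ then
\[
p_d(s)\ge T_d(1+2/L^2)=\cosh\bigl(2d\operatorname{arcsinh}(1/L)\bigr)\ge\tfrac12e^{d/L}.
\]

For (d), all factors are at least one when $s\le0$, so let $s=L\sin^2(\theta/2)\in[0,L]$. Consecutive roots $\xi_j=1/\bar\nu_j$ are at least $L\sin(\pi/d)\sin(\pi/2d)\ge2L/d^2$ apart. Let $\xi_{j_*}$ be a root nearest to $s$. For $j\ne j_*$ we then have $|1-\bar\nu_js|=|\xi_j-s|/\xi_j\ge d^{-2}$. Choose $i$ with $|\theta-\phi_i|\le\pi/(2d)$. Since $|s-\xi_i|\le\frac L2|\theta-\phi_i|$,
\[
|p_d(s)|=|\sin(d(\theta-\phi_i))|\ge\frac{2d}\pi|\theta-\phi_i|\ge\frac dL|s-\xi_i|\ge\frac dL|s-\xi_{j_*}| .
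\]
Dividing by $|1-\bar\nu_{j_*}s|=|s-\xi_{j_*}|/\xi_{j_*}$ gives $\prod_{j\ne j_*}|1-\bar\nu_js|\ge d\,\xi_{j_*}/L\ge1/(4d)$. By continuity, this also holds at $s=\xi_{j_*}$.\qed

\end{document}
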